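\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\capa}{\operatorname{cap}}

\title[Brunn--Minkowski inequalities for $k$-Hessian equations]
{Asymptotically sharp Brunn--Minkowski inequalities and convexity for $k$-Hessian equations in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $3\le k\le n-1$. We prove the Brunn--Minkowski inequality for the $k$-Hessian eigenvalue of convex domains in $\R^n$ up to the factor $(9k+9)^{-1/k}$. This factor tends to $1$ and depends neither on the dimension nor on the number of summands; for $k=3$ we improve it to $0.95$. For the $k$-torsional rigidity the inequality holds with no loss unless the domains are nearly extremal for the classical Brunn--Minkowski inequality. We also show that the torsion function, whose level sets need not be convex, is within relative $L^1$ distance $O(\log k/k)$ of the square of a concave function. The main tool is a free boundary problem of Bernoulli type, which is compatible with Minkowski addition for every $k$.
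\end{abstract}

\maketitle

\section{Introduction}

Brascamp and Lieb \cite{BL} discovered that the first Dirichlet eigenvalue of the Laplacian behaves like the volume under Minkowski addition:
\[
\lambda_1(K_1+K_2)^{-1/2}\ge\lambda_1(K_1)^{-1/2}+\lambda_1(K_2)^{-1/2}.
\]
Borell \cite{Bo85} found the analogous inequality for the torsional rigidity, Colesanti \cite{Co} studied the cases of equality, and Salani \cite{Sa05} treated the eigenvalue of the Monge--Amp\`ere operator.

Between these two operators lie the Hessian operators $\sigma_k(D^2u)$, where $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. Let $\cK$ be the class of smooth, bounded, uniformly convex domains in $\R^n$. For $K\in\cK$, Wang \cite{Wa94} showed that there is exactly one number $\lambda_k(K)>0$ for which
\begin{equation}\label{eq:eig}
\sigma_k(D^2u)=\lambda_k(K)(-u)^k,\quad u<0\quad\text{in }K,\qquad u=0\quad\text{on }\partial K,
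\end{equation}
has a $k$-convex solution $u\in C^\infty(K)\cap C^{1,1}(\overline K)$. By Caffarelli, Nirenberg and Spruck \cite{CNS}, the torsion problem
\begin{equation}\label{eq:tor}
\sigma_k(D^2u)=1\quad\text{in }K,\qquad u=0\quad\text{on }\partial K,
\end{equation}
has a unique $k$-convex solution $u\in C^\infty(\overline K)$. It defines the \emph{$k$-torsional rigidity}
\[
\tau_k(K)=\Big(\int_K|u|\,dx\Big)^k .
\]
Both $\lambda_k^{-1/(2k)}$ and $\tau_k^{1/(k(n+2))}$ are homogeneous of degree one. The Brunn--Minkowski problem asks whether they are superadditive, or equivalently concave.

For $k=2$ they are. This was proved for $n=3$ in \cite{MX,LMX,Sa12}, and recently in all dimensions by Li, Ma, Qiu and Salani \cite{LMQS}; see also \cite{LMS}. These proofs rest on the convexity of $-\log(-u)$ in \eqref{eq:eig} and of $-\sqrt{-u}$ in \eqref{eq:tor}. However, \cite{LMQS} also exhibits a solution of \eqref{eq:tor}, with $k=3$ and $n=4$, that has a nonconvex sublevel set. As far as we know, no Brunn--Minkowski inequality for $\lambda_k$ or $\tau_k$ is available when $3\le k\le n-1$.

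From now on $3\le k\le n-1$. Our first theorem says that both functionals are governed by one function which does have the concavity that the solutions lack.

\begin{theorem}\label{thm:R}
To every $K\in\cK$ one can assign a bounded positive concave function $R_K$ on $K$ so that
\begin{equation}\label{eq:Radd}
R_{\mu K}(\mu x)=\mu R_K(x),\qquad R_{K+L}(x+y)\ge R_K(x)+R_L(y)
\end{equation}
for all $K,L\in\cK$, $x\in K$, $y\in L$ and $\mu>0$, and
\begin{align}
\frac1{2e^2(k+1)}&\le\lambda_k(K)\,\big(\sup_KR_K\big)^{2k}\le 2e(k+1),\label{eq:Rlam}\\
\frac1{2e^2(k+1)^2}&\le\tau_k(K)\Big(\int_KR_K^2\,dx\Big)^{-k}\le 2e^3(k+1).\label{eq:Rtau}
\end{align}
\end{theorem}

The constants are independent of $n$ and polynomial in $k$, while the Brunn--Minkowski inequalities involve $k$-th roots. Set
\[
c_k=(9k+9)^{-1/k}=1-O\Big(\frac{\log k}k\Big).
\]

\begin{theorem}\label{thm:bm}
For every $N\ge2$ and all $K_1,\dots,K_N\in\cK$,
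\begin{equation}\label{eq:bm}
\lambda_k(K_1+\dots+K_N)^{-1/(2k)}\ge c_k\sum_{j=1}^N\lambda_k(K_j)^{-1/(2k)}.
\end{equation}
\end{theorem}

For the torsion problem, the convexity of $-\sqrt{-u}$ is recovered asymptotically, uniformly in the dimension and in the domain.

\begin{theorem}\label{thm:conv}
Let $K\in\cK$ and let $u$ solve \eqref{eq:tor}. There is a positive concave function $V$ on $K$ such that
\[
\int_K\big||u|-V^2\big|\,dx\le\frac{3\log(k+1)+8}{k}\int_K|u|\,dx .
\]
\end{theorem}

For the torsional rigidity the loss is smaller than in \eqref{eq:bm}, and a gain in volume removes it. Put $\psi(d)=e^{-d}(1+d+d^2/2)$, which decreases from $1$ to $0$ on $[0,\infty)$, and define $d_k$ by $\psi(d_k)=c_k^3$. Then $d_k<8$ for every $k\ge3$, and $d_k\sim(18\log k/k)^{1/3}$ as $k\to\infty$.

\begin{theorem}\label{thm:bmtau}
Let $K_1,\dots,K_N\in\cK$ and $K=K_1+\dots+K_N$, and define $d\ge0$ by
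\[
|K|^{1/n}=e^{d/n}\sum_{j=1}^N|K_j|^{1/n}.
\]
Then
\begin{equation}\label{eq:bmtau}
\tau_k(K)^{\frac1{k(n+2)}}\ge\Big(\frac{c_k^3}{\psi(d)}\Big)^{\frac1{n+2}}\sum_{j=1}^N\tau_k(K_j)^{\frac1{k(n+2)}}.
\end{equation}
In particular, the Brunn--Minkowski inequality for $\tau_k$ holds with constant $1$ whenever $d\ge d_k$.
\end{theorem}

Monotonicity under inclusion gives \eqref{eq:bm} only with the constant $1/N$. We have $c_k>1/2$ for $k\ge6$, and for low orders a different argument does better.

\begin{theorem}\label{thm:low}
Inequality \eqref{eq:bm} also holds with $c_k$ replaced by $\gamma_k^{-1/2}$, where
\[
\gamma_k=\max_{0\le x\le1}\Big(\frac{k-1}{k-1-(k-2)x}-(k-2)x^{k-1}\Big).
\]
In particular, it holds with the constants $0.95$, $0.89$ and $0.83$ for $k=3$, $4$ and $5$.
\end{theorem}

These results do not settle the Brunn--Minkowski problem for a fixed $k\ge3$. We do not know whether \eqref{eq:bm} holds with constant $1$, nor whether \eqref{eq:bmtau} does when $d<d_k$.

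The function $R_K$ is built from barriers for the free boundary problem
\begin{equation}\label{eq:bern}
\begin{cases}
\sigma_k(D^2u)=0&\text{in }K\setminus M,\\
u=0&\text{on }\partial K,\\
u=-1,\quad|Du|^{k+1}\sigma_{k-1}(\kappa)=r^{-2k}&\text{on }\partial M,
\end{cases}
\end{equation}
where $\kappa$ is the Weingarten map of $\partial M$. For $k=1$ this is the interior Bernoulli problem \cite{HS}, whose critical constant satisfies a Brunn--Minkowski inequality by Bianchini and Salani \cite{BS}. As they do, and following Borell \cite{Bo83}, we add barriers level set by level set. In \eqref{eq:bern} the equation and the free boundary condition are separately preserved by this operation, for every $k$. The main work is to compare \eqref{eq:bern} with \eqref{eq:eig} and \eqref{eq:tor} while losing only a power of $k$, and for this we use Maz'ya's capacitary method \cite{Maz}. Approximate concavity of a different kind, caused by a perturbation of the equation, is studied in \cite{BuS}.

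Section 2 collects facts on Hessian operators and capacity. Section 3 constructs $R_K$, and Section 4 relates it to capacity. Theorems \ref{thm:R} and \ref{thm:conv} are proved in Section 5, Theorems \ref{thm:bm} and \ref{thm:bmtau} in Section 6, and Theorem \ref{thm:low} in Section 7.

\section{Preliminaries}

We write $S^n$, $S^n_+$ and $S^n_{++}$ for the symmetric, positive semidefinite and positive definite $n\times n$ matrices, and $A[z]=z^TAz$. Throughout, $m=n-k\ge1$.

\subsection{Hessian operators}
Let $\Gamma_j$ be the component of $\{\sigma_j>0\}$ that contains $S^n_{++}$, and let $T_{j-1}(A)=\partial\sigma_j(A)/\partial A$. The cone $\Gamma_j$ is convex and $\Gamma_j+S^n_+\subset\Gamma_j$. On $\Gamma_j$ we have $T_{j-1}>0$, and $\sigma_j^{1/j}$ is concave \cite{Ga,CNS}. For every $A\in S^n$,
\begin{equation}\label{eq:rank1}
\sigma_j(A+s\,z\otimes z)=\sigma_j(A)+s\,T_{j-1}(A)[z].
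\end{equation}
By the Marcus--Lopes inequality \cite{ML},
\begin{equation}\label{eq:ML}
H\longmapsto\sigma_j(H^{-1})^{-1/j}\quad\text{is concave and increasing on positive definite matrices.}
\end{equation}

A $C^2$ function is \emph{admissible} if $D^2u\in\Gamma_k$, and \emph{$k$-convex} if $D^2u\in\overline\Gamma_k$. Fix $K\in\cK$. Let $\Phi_0$ be the set of $k$-convex $u\in C^\infty(\overline K)$ that vanish on $\partial K$, and put
\[
J(u)=\int_K(-u)\,\sigma_k(D^2u)\,dx.
\]
We use the following standard facts; see the survey \cite{Wa09}.
\begin{enumerate}
\item[(H1)] If $f(x,z)$ is smooth and positive on $\overline K\times\R$ and nondecreasing in $z$, then the equation $\sigma_k(D^2u)=f(x,u)$ has an admissible solution in $\Phi_0$ \cite{CNS,Gu}.
\item[(H2)] $\lambda_k(K)\int_K|v|^{k+1}\le J(v)$ for every $v\in\Phi_0$ \cite{Wa94}.
\item[(H3)] The tensor $T_{k-1}(D^2u)$ is divergence free. Hence $\int_K\sigma_k(D^2u)$ depends only on $u$ near $\partial K$, and $J$ is convex on $\Phi_0$, with
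\[
J(u)-J(v)\le(k+1)\int_K(v-u)\,\sigma_k(D^2u).
\]
Moreover, if $u\ge v$ are smooth and $k$-convex on the closure of a smooth bounded open set $\Omega$ and agree on $\partial\Omega$, then $\int_\Omega\sigma_k(D^2u)\le\int_\Omega\sigma_k(D^2v)$ \cite[Lemma 2.1]{TW1}.
\end{enumerate}

\subsection{Capacity}
For a compact set $E\subset K$ define
\[
\capa(E)=\inf\Big\{\int_K\sigma_k(D^2v):\ v\in\Phi_0,\ v\le-1\text{ on }E\Big\}.
\]
This is a variant, considered in \cite{XZ}, of the Hessian capacity of Trudinger and Wang \cite{TW3}.

\begin{lemma}\label{lem:cap}
Let $E\subset K$ be compact and $t>0$.
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$, the infimum is unchanged if we also require $v\ge-1-\varepsilon$. Consequently $\lambda_k(K)|E|\le\capa(E)$.
\item[(b)] If $u$ solves \eqref{eq:tor}, then $|E\cap\{|u|<t\}|\le t^k\capa(E)$.
\item[(c)] Let $w,g\in C(\overline K)$ be nonnegative, with $w=0$ on $\partial K$. If $w$ is of class $C^2$ on $\{w>0\}$ and $\sigma_k(-D^2w)\le g$ there, then $\capa(\{w\ge t\})\le t^{-k}\int_Kg$.
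\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replace $v$ by $\chi(v)$, where $\chi\ge-1-\varepsilon$ is smooth, convex, nondecreasing and equal to the identity on $[-1,0]$. By (H3) the integral does not change. Then apply (H2).

(b) Let $v$ be a competitor, so that $E\cap\{|u|<t\}\subset\{u>tv\}$. If $\delta>0$ is a regular value of $u-tv$, then (H3) gives $|\{u>tv+\delta\}|\le t^k\int_K\sigma_k(D^2v)$. Let $\delta\to0$.

(c) Take a smooth $\tilde g>g$ and solve $\sigma_k(D^2v)=\tilde g$ in $\Phi_0$. At a positive maximum of $w+v$ we would have $w>0$ and $-D^2w\ge D^2v$, hence $\sigma_k(-D^2w)\ge\tilde g$. So $v\le-w$, and $v/t$ is a competitor.
\end{proof}

The next lemma is a capacitary strong type inequality. For balls and $k\le n/2$, an inequality of this kind was given by Xiao and Zhang \cite{XZ}. We need a constant independent of $k$.

\begin{lemma}\label{lem:strong}
If $u$ solves \eqref{eq:eig} or \eqref{eq:tor}, then
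\[
\int_0^\infty t^k\capa(\{|u|\ge t\})\,dt\le2e^2J(u).
\]
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose an increasing convex function $\phi$, smooth on $(0,\infty)$, with
\[
\phi(0)=0,\qquad\phi(1)\ge1-\varepsilon,\qquad\phi'(s)\le\Big(1+\frac2k\Big)\min(s,1)^{2/k}.
\]
By \eqref{eq:rank1}, the function $w=\phi(|u|/t)$ satisfies $\sigma_k(-D^2w)\le t^{-k}\phi'(|u|/t)^k\sigma_k(D^2u)$. Apply Lemma \ref{lem:cap}(c) at the level $\phi(1)$ and let $\varepsilon\to0$. This gives
\[
t^k\capa(\{|u|\ge t\})\le e^2\int_K\min(|u|/t,1)^2\,\sigma_k(D^2u)\,dx .
\]
Finally, $\int_0^\infty\min(|u|/t,1)^2\,dt=2|u|$.
\end{proof}

\section{A convexity property of level sets}

\subsection{A convex cone}
The following lemma plays the role that \cite[Theorem 3.1]{LMQS} has for $k=2$. For $z\in\R^n$ and $B\in\Gamma_m$ set
\[
Q(z,B)=\frac{T_{m-1}(B)[z]}{\sigma_m(B)}\ge0,
\]
and let $\cC\subset S^{n+1}$ be the closure of
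\[
\cC^\circ=\Big\{\begin{pmatrix}a&z^T\\z&B\end{pmatrix}:\ a>0,\quad B-\frac{z\otimes z}a\in\Gamma_m\Big\}.
\]

\begin{lemma}\label{lem:cone}
The set $\cC$ is a convex cone, invariant under rotations of $\R^n$, and $\cC+S^{n+1}_+\subset\cC$. A matrix with $B\in\Gamma_m$ belongs to $\cC$ if and only if $a\ge Q(z,B)$. In particular, $Q$ is convex on $\R^n\times\Gamma_m$.
\end{lemma}

\begin{proof}
On $\{a>0\}$, the Schur complement $B-z\otimes z/a$ is concave and increasing for the matrix order. Together with the properties of $\Gamma_m$, this proves the first sentence.

Let $B\in\Gamma_m$ and $a>0$. By \eqref{eq:rank1}, $\sigma_m$ is affine on the segment from $B$ to $B-z\otimes z/a$. So the endpoint lies in $\Gamma_m$ exactly when $\sigma_m$ is positive there, that is, when $a>Q(z,B)$. Taking closures completes the proof.
\end{proof}

\subsection{Support functions}
We describe functions by the support functions of their level sets, as in \cite{LS}. Let $h(t,\theta)$ be smooth on an open subset of $\R\times\Sp$. We extend it to a function $h(t,p)$, homogeneous of degree one in $p$, and denote by $D^2h\in S^{n+1}$ its Hessian in $(t,p)$. With $\nabla$ the covariant derivative on $\Sp$, set
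\[
\beta=-h_t,\qquad H=H_h=\nabla^2h+hI .
\]
We call $h$ \emph{regular} if $\beta>0$ and $H>0$, and then we put $\kappa=H^{-1}$. In this case
\[
X(t,\theta)=\nabla h+h\theta
\]
is a local diffeomorphism, with $dx=\beta\det H\,dt\,d\theta$. The \emph{level function} $w$ of $h$ is defined locally by $w(X(t,\theta))=t$.

\begin{lemma}\label{lem:formula}
Let $h$ be regular. At the point $X(t,\theta)$,
\begin{align}
T_{k-1}(-D^2w)[Dw]&=\beta^{-k-1}\sigma_{k-1}(\kappa),\label{eq:T}\\
\cS[h]:=\sigma_k(-D^2w)&=\beta^{-k-2}\big(\beta^2\sigma_k(\kappa)+\kappa T_{k-1}(\kappa)[\nabla\beta]-\sigma_{k-1}(\kappa)h_{tt}\big).\label{eq:S}
\end{align}
Moreover, $\cS[h]\le0$ if and only if $D^2h\in\cC$. If $\cS[h]>0$, then $-D^2w\in\Gamma_k$.
\end{lemma}

\begin{proof}
We have $\nabla X=H$, $X_t=-\nabla\beta-\beta\theta$ and $-Dw(X)=\theta/\beta$. Differentiating the last identity, we find, in a frame with $e_n=\theta$,
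\[
-D^2w=\begin{pmatrix}\kappa/\beta&-\kappa\nabla\beta/\beta^2\\[2pt]
-(\kappa\nabla\beta)^T/\beta^2&(\kappa[\nabla\beta]-h_{tt})/\beta^3\end{pmatrix}.
\]
This gives \eqref{eq:T}. Expanding $\sigma_k$ along the last row and column gives
\[
\cS[h]=\beta^{-k}\sigma_k(\kappa)+\beta^{-k-2}\Big(\sigma_{k-1}(\kappa)\big(\kappa[\nabla\beta]-h_{tt}\big)-T_{k-2}(\kappa)[\kappa\nabla\beta]\Big),
\]
which is \eqref{eq:S}, because $T_{k-1}(\kappa)=\sigma_{k-1}(\kappa)I-\kappa T_{k-2}(\kappa)$.

Next, $D^2_ph=H\oplus0\in\Gamma_m$ and $D_ph_t=-\nabla\beta-\beta\theta$. Diagonalizing $H$ shows that
\[
\sigma_{k-1}(\kappa)=\frac{\sigma_m(H)}{\det H},\qquad\sigma_k(\kappa)=\frac{\sigma_{m-1}(H)}{\det H},\qquad\kappa T_{k-1}(\kappa)=\frac{T_{m-1}(H)}{\det H}.
\]
Hence $\cS[h]=\beta^{-k-2}\sigma_{k-1}(\kappa)\big(Q(D_ph_t,D_p^2h)-h_{tt}\big)$, and Lemma \ref{lem:cone} applies.

Finally, if $\cS[h]>0$, then $\sigma_k>0$ on the ray $-D^2w+s\,\theta\otimes\theta$, $s\ge0$. This ray enters $S^n_{++}$, so it lies in $\Gamma_k$.
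\end{proof}

\subsection{Barriers}
Set
\[
\rho(\beta,H)=\Big(\frac{\beta^{k+1}}{\sigma_{k-1}(H^{-1})}\Big)^{1/(2k)}.
\]
This is a weighted geometric mean of $\beta$ and $\sigma_{k-1}(H^{-1})^{-1/(k-1)}$. By \eqref{eq:ML} it is concave, increasing and homogeneous of degree one. It extends continuously to $\beta\ge0$, $H\ge0$, with value zero on the boundary. The free boundary condition in \eqref{eq:bern} reads $\rho=r$.

\begin{definition}
Let $r>0$. An \emph{$r$-barrier in $K$} is a regular $h\in C^\infty([0,1]\times\Sp)$ such that
\[
D^2h\in\cC\ \text{ everywhere},\qquad\rho(\beta,H)\ge r\ \text{ at }t=1,\qquad M_0\subset K,
\]
where $M_t$ is the convex body with support function $h(t,\cdot)$. We call $M_1$ the \emph{core} of $h$. For $x\in K$ we set
\[
R_K(x)=\sup\{r:\ x\text{ lies in the core of an $r$-barrier in }K\}.
\]
\end{definition}

The level function of a barrier is smooth on the ring $M_0\setminus\operatorname{int}M_1$. Note also that $D^2h\in\cC$ implies $h_{tt}\ge0$.

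\begin{proposition}\label{prop:R}
The function $R_K$ is positive and concave, and \eqref{eq:Radd} holds. Every compact subset of $\{R_K>r\}$ is contained in the core of a single $r$-barrier in $K$.
\end{proposition}

\begin{proof}
The function $h=x\cdot\theta+y(t)$ is a barrier, for some $r>0$, if $y$ is a small positive solution of $kyy''=m(y')^2$ with $y'<0$. Hence $R_K>0$.

By Lemma \ref{lem:cone} and the properties of $\rho$, the sum of an $r$-barrier in $K$ and an $r'$-barrier in $L$ is an $(r+r')$-barrier in $K+L$. Likewise, $\mu$ times an $r$-barrier in $K$ is a $\mu r$-barrier in $\mu K$. This proves \eqref{eq:Radd}, and concavity follows from $K=\mu K+(1-\mu)K$.

We may add a small positive constant to a barrier. So each point of $\{R_K>r\}$ is interior to the core of an $r$-barrier. By compactness, it remains to find an $r$-barrier above two given ones, $h^1$ and $h^2$. Take a smooth convex $\vartheta$ with $|s|\le\vartheta(s)\le|s|+\delta$, and put
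\[
h=\frac12\Big(h^1+h^2+|p|\,\vartheta\Big(\frac{h^1-h^2}{|p|}\Big)\Big).
\]
The right-hand side is a convex nondecreasing function of $(h^1,h^2,|p|)$, and its first two partial derivatives add up to $1$. So at each point there is $\mu\in[0,1]$ such that
\[
h_t=\mu h^1_t+(1-\mu)h^2_t,\qquad D^2h\ge\mu D^2h^1+(1-\mu)D^2h^2 .
\]
For small $\delta$, $h$ is therefore an $r$-barrier in $K$, and $h\ge\max(h^1,h^2)$.
\end{proof}

\section{Two capacitary estimates}

The first estimate shows that a barrier produces a set of small capacity. The second is a converse: a set of small capacity, convex or not, produces a barrier with a large core.

\begin{proposition}\label{prop:A}
The core of an $r$-barrier in $K$ is contained in a convex body $D\subset K$ with
\[
\capa(D)\le2e(k+1)\,r^{-2k}|D| .
\]
\end{proposition}

\begin{proposition}\label{prop:B}
For every compact set $E\subset K$ and every $r>0$,
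\[
|E|\le|\{R_K\ge r\}|+r^{2k}\capa(E).
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:A}}
Let $h$ be an $r$-barrier and let $0<s<1$.
\medskip

\textbf{STEP 1:} \emph{the flux through the core.}
Let $0<\varepsilon<1-s$. Take a smooth concave nondecreasing function $\phi$ on $[0,1]$, equal to the identity on $[0,1-\varepsilon]$ and constant near $1$. Extend $\phi(w)$ by this constant to $M_1$, and by zero outside $M_0$. Since $\cS[h]\le0$, formulas \eqref{eq:rank1} and \eqref{eq:T} give
\[
\sigma_k\big(-D^2\phi(w)\big)\le(\phi')^{k-1}|\phi''|\,\beta^{-k-1}\sigma_{k-1}(\kappa)
\]
in the ring. The function $(\phi')^{k-1}|\phi''|$ is supported in $[1-\varepsilon,1)$ and has integral $1/k$. Apply Lemma \ref{lem:cap}(c), let $\varepsilon\to0$, and use $\rho\ge r$ at $t=1$. We obtain
\begin{equation}\label{eq:flux}
k s^k\capa(M_s)\le r^{-2k}\int_{\Sp}\beta\det H\,\Big|_{t=1}d\theta .
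\end{equation}

\textbf{STEP 2:} \emph{averaging.}
For $0\le\delta<1$, the function $h^\delta(t,\cdot)=(1-\delta)h(t,\cdot)+\delta h(s,\cdot)$ is a $(1-\delta)r$-barrier. Its body at level $s$ is again $M_s$, and its core is $N_\delta=(1-\delta)M_1+\delta M_s$. Convexity in $t$ gives $(1-s)\beta(1,\cdot)\le h(s,\cdot)-h(1,\cdot)$. So \eqref{eq:flux}, applied to $h^\delta$, yields
\begin{align*}
k(1-\delta)^{2k-1}s^k(1-s)\,r^{2k}\capa(M_s)
&\le\int_{\Sp}\big(h(s,\theta)-h(1,\theta)\big)\det H_{h^\delta}(1,\theta)\,d\theta\\
&=\frac d{d\delta}|N_\delta| .
\end{align*}
Integrating in $\delta$, we get $s^k(1-s)r^{2k}\capa(M_s)\le2|M_s|$. Now take $s=k/(k+1)$ and $D=M_s$. \qed

\subsection{Two lemmas}
To prove Proposition \ref{prop:B} we approximate \eqref{eq:bern} by a singular perturbation, as Berestycki, Caffarelli and Nirenberg \cite{BCN} did in the linear case. The variational theory of the resulting equations is due to Chou and Wang \cite{CW}. We only need the following weak statement, which we prove directly.

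\begin{lemma}\label{lem:almost}
Let $F:\R\to(0,\infty)$ be smooth and constant outside a compact set, and put
\[
G(s)=\int_0^sF,\qquad\cE(u)=\frac{J(u)}{k+1}-\int_KG(-u)\,dx .
\]
Given $u_0\in\Phi_0$ and $\varepsilon>0$, there is an admissible $u\in\Phi_0$ with
\[
\cE(u)\le\cE(u_0),\qquad\sigma_k(D^2u)\le(1+\varepsilon)F(-u).
\]
\end{lemma}

\begin{proof}
Fix $L>\sup|(\log F)'|$. Using (H1), define $u_{j+1}\in\Phi_0$ by
\[
\sigma_k(D^2u_{j+1})=F(-u_j)\,e^{-2L\zeta_j},\qquad\zeta_j=u_j-u_{j+1}.
\]
Let $\underline u\in\Phi_0$ solve $\sigma_k(D^2\underline u)=C_0$, with $C_0>\sup F$ so large that $\underline u\le u_0$. If $u_j\ge\underline u$, then $u_{j+1}\ge\underline u$. Indeed, at a negative minimum of $u_{j+1}-\underline u$ we would have both $\zeta_j>0$ and $\sigma_k(D^2u_{j+1})\ge C_0$. Thus $u_j$ and $\sigma_k(D^2u_j)$ are uniformly bounded.

By the choice of $L$, we have $G(-u_{j+1})-G(-u_j)\ge F(-u_j)e^{-L\zeta_j}\zeta_j$, whatever the sign of $\zeta_j$. Together with (H3), this gives
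\[
\cE(u_{j+1})-\cE(u_j)\le-\int_KF(-u_j)\,\zeta_j\big(e^{-L\zeta_j}-e^{-2L\zeta_j}\big)\le-c\int_K\zeta_j^2 ,
\]
with $c>0$ independent of $j$. Hence $\zeta_j\to0$ in $L^2(K)$.

At a point where $D^2\zeta_j\ge0$, the concavity of $\sigma_k^{1/k}$ gives $\sigma_k(D^2\zeta_j)\le\sigma_k(D^2u_j)$. So $\det D^2\zeta_j$ is bounded there, by Maclaurin's inequality. The same applies to $-\zeta_j$. The Aleksandrov maximum principle \cite[Lemma 9.2]{GT} now yields
\[
\sup_K|\zeta_j|\le\delta+C\,|\{|\zeta_j|>\delta\}|^{1/n}\qquad\text{for every }\delta>0,
\]
so $\zeta_j\to0$ uniformly. Since $\sigma_k(D^2u_{j+1})\le e^{3L|\zeta_j|}F(-u_{j+1})$, we may take $u=u_{j+1}$ with $j$ large.
\end{proof}

For $u\in\Phi_0$ and $t>0$, put
\[
h_u(t,p)=\max\{x\cdot p:\ x\in K,\ -u(x)\ge t\},
\]
with $\max\emptyset=-\infty$. This function is upper semicontinuous. It describes the convex hulls of the sublevel sets of $u$.

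\begin{lemma}\label{lem:touch}
Let $u\in\Phi_0$ satisfy $\sigma_k(D^2u)\le f(-u)$, where $f\ge0$. If a regular function $\varphi$ touches $h_u$ from above at $(t_0,\theta_0)$, with $t_0>0$, then $\cS[\varphi](t_0,\theta_0)\le f(t_0)$.
\end{lemma}

\begin{proof}
Let $x_0$ realize $h_u(t_0,\theta_0)$. Since $\varphi_t<0$, we must have $-u(x_0)=t_0$. The function $\varphi(t_0,\theta)-x_0\cdot\theta$ has a local minimum, equal to zero, at $\theta_0$. Hence $x_0=X(t_0,\theta_0)$, where $X$ and $w$ are now associated with $\varphi$. For $x=X(t,\theta)$ near $x_0$,
\[
\varphi(t,\theta)=x\cdot\theta\le h_u(-u(x),\theta)\le\varphi(-u(x),\theta),
\]
and therefore $-u(x)\le t=w(x)$. It follows that $D^2u\ge-D^2w$ at $x_0$. If $\cS[\varphi]>0$, then $-D^2w\in\Gamma_k$ by Lemma \ref{lem:formula}, and so $\cS[\varphi]\le\sigma_k(D^2u(x_0))\le f(t_0)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:B}}
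Put $\Lambda=r^{-2k}$ and $v_0=|E|-\capa(E)/\Lambda$. We may assume $v_0>0$. It suffices to show that, for each $r'<r$, there are $r'$-barriers in $K$ whose cores have volume larger than any given number below $v_0$.
\medskip

\textbf{STEP 1:} \emph{the singular limit.}
Let $g_\varepsilon\ge0$ be smooth, supported in $(1-\varepsilon,1)$, with integral $1/(k+1)$. By Lemma \ref{lem:cap}(a) there is $u_0\in\Phi_0$ with $u_0\le-1$ on $E$ and $J(u_0)\le\capa(E)+\varepsilon$. Lemma \ref{lem:almost}, with $F=\Lambda g_\varepsilon+\varepsilon$, gives $u_\varepsilon\in\Phi_0$ such that
\begin{equation}\label{eq:ueps}
\sigma_k(D^2u_\varepsilon)\le(1+\varepsilon)\big(\Lambda g_\varepsilon(-u_\varepsilon)+\varepsilon\big),\qquad(k+1)\cE(u_\varepsilon)\le\varepsilon-\Lambda v_0 .
\end{equation}
On $\{u_\varepsilon<-1\}$ we have $\sigma_k(D^2u_\varepsilon)\le2\varepsilon$. Comparison with a quadratic polynomial gives
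\begin{equation}\label{eq:top}
-u_\varepsilon\le1+C\varepsilon^{1/k}.
\end{equation}
Since $J\ge0$, it follows that $(k+1)\cE(u_\varepsilon)\ge-\Lambda|\{-u_\varepsilon\ge1-\varepsilon\}|-C\varepsilon$. Hence
\begin{equation}\label{eq:vol}
\liminf_{\varepsilon\to0}|\{-u_\varepsilon\ge1-\varepsilon\}|\ge v_0 .
\end{equation}

Define
\[
h(t,p)=\limsup_{\varepsilon\to0,\ t'\to t}h_{u_\varepsilon}(t',p).
\]
This function is upper semicontinuous and nonincreasing in $t$, hence left continuous in $t$. It equals $-\infty$ for $t>1$. For $0<t\le1$, $h(t,\cdot)$ is the support function of a compact convex set $M_t\subset\overline K$, and $|M_1|\ge v_0$ by \eqref{eq:vol}.

We shall use the usual stability of strict maxima. Suppose that $\varphi$ touches $h$ strictly from above at $(t_0,\theta_0)$, and that $\varphi_\varepsilon-\varphi\to0$ uniformly on the set where $h_{u_\varepsilon}$ is finite. Then, along a sequence $\varepsilon\to0$, there are constants $a_\varepsilon\to0$ such that $\varphi_\varepsilon+a_\varepsilon$ touches $h_{u_\varepsilon}$ from above at points tending to $(t_0,\theta_0)$.
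\medskip

\textbf{STEP 2:} \emph{the inequality in the ring.}
Let a regular $\varphi$ touch $h$ strictly from above at a point with $0<t_0<1$. Stability, Lemma \ref{lem:touch} and \eqref{eq:ueps} give $\cS[\varphi]\le0$ there, that is, $D^2\varphi\in\cC$. We claim that
\begin{equation}\label{eq:distr}
D^2h\in\cC\quad\text{in the sense of distributions on }(0,1)\times(\R^n\setminus\{0\}).
\end{equation}
This means that the pairing with every nonnegative test function lies in $\cC$.

Let $t$ range in a compact subinterval of $(0,1)$, and for small $\delta>0$ set
\[
h^\delta(t,\theta)=\max_{t'}\Big(h(t',\theta)-\frac{(t-t')^2}\delta\Big).
\]
These functions are semiconvex and decrease to $h$ as $\delta\downarrow0$. A maximizer satisfies $|t-t'|\le C\sqrt\delta$, and the penalty $a=(t-t')^2/\delta$ is at most
\[
\omega_\delta(t,\theta):=h(t-C\sqrt\delta,\theta)-h(t,\theta).
\]
The functions $\omega_\delta$ are uniformly bounded and tend to zero pointwise.

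Consider a point where $h^\delta$ is twice differentiable. The function $h^\delta+a$, translated in $t$, touches $h$ from above at $(t',\theta)$. In particular $H_{h^\delta}+aI\ge0$. There are two cases. If $h^\delta_t<0$, we add a small multiple of the squared distance to the Taylor polynomial of $h^\delta+a$. This gives a regular function touching $h$ strictly, and in the limit $D^2h^\delta+aD^2|p|\in\cC$. If $h^\delta_t=0$, monotonicity in $t$ forces $h^\delta_{tt}=0$ and $\nabla h^\delta_t=0$, so the same matrix is positive semidefinite. In both cases
\[
D^2h^\delta+\omega_\delta D^2|p|\in\cC .
\]
This holds almost everywhere. The singular part of $D^2h^\delta$ is positive semidefinite, so it also holds in the sense of distributions. Letting $\delta\to0$ proves \eqref{eq:distr}.

In particular $h_{tt}\ge0$. Since $h$ is monotone in $t$ and uniformly Lipschitz in $\theta$, each function $h(\cdot,\theta)$ is convex, and $h$ is continuous on $(0,1]\times\Sp$.
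\medskip

\textbf{STEP 3:} \emph{the free boundary condition.}
As $\delta\downarrow0$, the continuous functions
\[
\beta_\delta(\theta)=\frac{h(1-\delta,\theta)-h(1,\theta)}\delta
\]
decrease to a limit $\beta_*(\theta)\ge0$. Let $\theta_0$ be a point where $h(1,\cdot)$ is twice differentiable. We claim that
\begin{equation}\label{eq:fb}
\rho\big(\beta_*(\theta_0),H_h(1,\theta_0)\big)\ge r .
\end{equation}

Suppose not. Then we can find $\delta>0$, a number $b>\beta_\delta(\theta_0)$, and a smooth function $\varphi_0(\theta)$ touching $h(1,\cdot)$ strictly from above at $\theta_0$, such that $H_{\varphi_0}>0$ and $\rho(b,H_{\varphi_0}(\theta_0))<r$. The last inequality allows us to choose $\sigma_*$ with
\[
\Lambda b^{k+1}<\sigma_*<\sigma_{k-1}\big(H_{\varphi_0}(\theta_0)^{-1}\big).
\]
By convexity in $t$, the function $\varphi=\varphi_0+b(1-t)$ touches $h$ strictly from above at $(1,\theta_0)$. Define
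\[
b_\varepsilon(t)^{-k-1}=b^{-k-1}-\frac{(k+1)\Lambda}{\sigma_*}\int_0^tg_\varepsilon,\qquad\varphi_\varepsilon(t,\theta)=\varphi_0(\theta)+\int_t^1b_\varepsilon .
\]
The functions $b_\varepsilon\ge b$ are uniformly bounded and equal $b$ for $t\le1-\varepsilon$. By \eqref{eq:top}, $\varphi_\varepsilon-\varphi\to0$ uniformly where $h_{u_\varepsilon}$ is finite. So $\varphi_\varepsilon+a_\varepsilon$ touches $h_{u_\varepsilon}$ from above at points tending to $(1,\theta_0)$.

We have $b_\varepsilon^{-k-2}b_\varepsilon'=\Lambda g_\varepsilon/\sigma_*$. At the contact points, \eqref{eq:S} therefore gives
\[
\cS[\varphi_\varepsilon+a_\varepsilon]=b_\varepsilon^{-k}\sigma_k(\kappa)+\frac{\sigma_{k-1}(\kappa)}{\sigma_*}\Lambda g_\varepsilon,\qquad\kappa=(H_{\varphi_0}+a_\varepsilon I)^{-1}.
\]
The first term has a positive lower bound, because $k\le n-1$. For small $\varepsilon$ the sum thus exceeds $(1+\varepsilon)(\Lambda g_\varepsilon+\varepsilon)$. This contradicts Lemma \ref{lem:touch} and proves \eqref{eq:fb}.
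\medskip

\textbf{STEP 4:} \emph{smoothing.}
Let $\eta$ be a smooth probability density on $SO(n)$, supported within distance $\delta$ of the identity, and set
\[
\hat h(t,\theta)=\delta+\int h(t,O\theta)\,\eta(O)\,dO,\qquad\hat\beta(\theta)=\int\beta_*(O\theta)\,\eta(O)\,dO .
\]
All $\theta$-derivatives of $\hat h$ are continuous on $(0,1]\times\Sp$. Moreover $H_{\hat h}\ge\delta I$ and $-\hat h_t\ge\hat\beta$, and $\hat h$ satisfies \eqref{eq:distr} by Lemma \ref{lem:cone}.

The distributional Hessian of a convex function dominates its almost everywhere Hessian. So \eqref{eq:fb} and Jensen's inequality give $\rho(\hat\beta,H_{\hat h}(1,\cdot))\ge r$ on $\Sp$. In particular $\hat\beta>0$. By continuity, $\rho(\hat\beta,H_{\hat h}(t,\cdot))\ge r-\delta$ for $t$ near $1$.

Now mollify $\hat h$ in $t$ at a sufficiently small scale $\delta'$, restrict it to $[2\delta',1-2\delta']$, and map this interval affinely onto $[0,1]$. The result is smooth and regular, its Hessian lies in $\cC$, and $\rho\ge r-2\delta$ at $t=1$. As $\delta\to0$, its core tends to $M_1$ and its outer body lies in an arbitrarily small neighborhood of $\overline K$. A homothety centered in $K$, with ratio tending to $1$, turns it into an $r'$-barrier in $K$. Since $|M_1|\ge v_0$, the proof is complete. \qed

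\section{Proofs of Theorem \ref{thm:R} and Theorem \ref{thm:conv}}

\begin{proof}[Proof of Theorem \ref{thm:R}]
By Proposition \ref{prop:R}, only the estimates remain to be proved.
\medskip

\textbf{STEP 1:} \emph{the eigenvalue.}
If there is an $r$-barrier in $K$, then Proposition \ref{prop:A} and Lemma \ref{lem:cap}(a) give $\lambda_k(K)\le2e(k+1)r^{-2k}$. This is the upper bound in \eqref{eq:Rlam}, and it shows that $R_K$ is bounded.

Let $r>\sup R_K$ and let $u$ solve \eqref{eq:eig}. Proposition \ref{prop:B} gives $|E|\le r^{2k}\capa(E)$ for every compact $E\subset K$. By Lemma \ref{lem:strong},
\[
\int_K|u|^{k+1}=(k+1)\int_0^\infty t^k|\{|u|\ge t\}|\,dt\le2e^2(k+1)\,r^{2k}\lambda_k(K)\int_K|u|^{k+1}.
\]
This proves the lower bound.
\medskip

\textbf{STEP 2:} \emph{an upper bound for the torsion function.}
From now on $u$ solves \eqref{eq:tor}. Write $U=-u$, $R=R_K$ and $\mathcal I=\int_KU=J(u)$. Let $a^k=2e^2(k+1)$. Proposition \ref{prop:B}, with $r^2=t/a$, gives
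\[
|\{U\ge t\}|\le|\{aR^2\ge t\}|+a^{-k}t^k\capa(\{U\ge t\}).
\]
Integrating and using Lemma \ref{lem:strong}, we get $\mathcal I\le a\int_KR^2+\mathcal I/(k+1)$. Therefore
\begin{equation}\label{eq:up}
\mathcal I^k\le2e^3(k+1)\Big(\int_KR^2\Big)^k,
\end{equation}
which is the upper bound in \eqref{eq:Rtau}.
\medskip

\textbf{STEP 3:} \emph{a lower bound for the torsion function.}
Let $b^{-k}=2e(k+1)^2$ and $t=br^2$. Let $E$ be a compact subset of $\{R>r\}$. By Propositions \ref{prop:R} and \ref{prop:A}, $E$ lies in a convex body $D\subset K$ with $t^k\capa(D)\le|D|/(k+1)$. Lemma \ref{lem:cap}(b) gives $|D\cap\{U<t\}|\le|D|/(k+1)$, that is,
\[
|D\cap\{U<t\}|\le\frac1k\,|D\cap\{U\ge t\}| .
\]
Since $E$ is arbitrary, $|\{U<t<bR^2\}|\le|\{U\ge t\}|/k$ for every $t>0$. Integration in $t$ yields
\begin{equation}\label{eq:low}
\int_K(bR^2-U)_+\le\frac{\mathcal I}k .
\end{equation}
In particular $b\int_KR^2\le(1+1/k)\mathcal I$, which gives the lower bound in \eqref{eq:Rtau}.
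\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Keep the notation above and take $V=\sqrt b\,R$. By \eqref{eq:up},
\[
\int_KV^2\ge\big(4e^4(k+1)^3\big)^{-1/k}\,\mathcal I\ge\Big(1-\frac{3\log(k+1)+6}k\Big)\mathcal I .
\]
Now use \eqref{eq:low} and the identity $|U-V^2|=U-V^2+2(V^2-U)_+$.
\end{proof}

\section{Proofs of Theorem \ref{thm:bm} and Theorem \ref{thm:bmtau}}

In this section $K=K_1+\dots+K_N$.

\begin{proof}[Proof of Theorem \ref{thm:bm}]
By \eqref{eq:Radd}, $\sup R_K\ge\sum_j\sup R_{K_j}$. Apply the upper bound in \eqref{eq:Rlam} to $K$ and the lower bound to each $K_j$. This gives \eqref{eq:bm} with the constant $(4e^3(k+1)^2)^{-1/(2k)}$. That constant exceeds $c_k$, because $4e^3<9^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bmtau}]
Since $4e^5<9^3$, by \eqref{eq:Rtau} it is enough to prove that
\begin{equation}\label{eq:gain}
\sum_j\Big(\int_{K_j}R_{K_j}^2\Big)^{1/(n+2)}\le\Big(\psi(d)\int_KR_K^2\Big)^{1/(n+2)}.
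\end{equation}
Put $a_j(r)=|\{R_{K_j}>r\}|$ and $a(r)=|\{R_K>r\}|$. Let $\omega_n$ be the volume of the unit ball of $\R^n$. The set
\[
B_j=\{(x,y)\in\R^n\times\R^2:\ \omega_n|x|^n<a_j(|y|)\}
\]
has volume $\pi\int R_{K_j}^2$. Let $(x,y)$ be a sum of points $(x_j,y_j)\in B_j$. By \eqref{eq:Radd}, the Minkowski sum of the nonempty sets $\{R_{K_j}>|y_j|\}$ lies in $\{R_K>|y|\}$. The Brunn--Minkowski inequality in $\R^n$ and the definition of $d$ give
\[
\omega_n|x|^n<\Big(\sum_ja_j(|y_j|)^{1/n}\Big)^n\le\min\{a(|y|),\,e^{-d}|K|\}.
\]
So the Brunn--Minkowski inequality in $\R^{n+2}$, applied to the sets $B_j$, reduces \eqref{eq:gain} to
\begin{equation}\label{eq:oned}
\int_0^\infty2r\min\{a(r),e^{-d}|K|\}\,dr\le\psi(d)\int_0^\infty2r\,a(r)\,dr .
\end{equation}

We may assume $d>0$. As $R_K$ is positive and concave, we can write $a(r)=|K|e^{-\ell(r)}$, where $\ell:[0,\infty)\to[0,\infty]$ is convex and nondecreasing and $\ell(0)=0$. The function $\xi(s)=\sup\{r:\ell(r)\le s\}$ is concave and nonnegative, so $\xi(s)/s$ is nonincreasing. By Fubini's theorem, the two integrals in \eqref{eq:oned} equal $|K|\int_d^\infty\xi^2e^{-s}ds$ and $|K|\int_0^\infty\xi^2e^{-s}ds$. With $c=\xi(d)/d$ we have
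\[
\int_d^\infty\xi^2e^{-s}\,ds\le c^2\int_d^\infty s^2e^{-s}\,ds=2c^2\psi(d),\qquad\int_0^d\xi^2e^{-s}\,ds\ge2c^2(1-\psi(d)),
\]
and \eqref{eq:oned} follows.
\end{proof}

The properties of $d_k$ stated in the introduction follow from $c_k^3\ge1/36>\psi(8)$ and from $1-\psi(d)\sim d^3/6$ as $d\to0$.

\section{An improvement for Hessian equations of low order}

Here we use the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}, in the form given in \cite[Section 5]{LMQS}. For $k\ge3$ the set of matrices that arises in this method is no longer convex. The next lemma estimates its convex hull. We write $\gamma=\gamma_k$ and note that $\gamma>1$.

\begin{lemma}\label{lem:hull}
Let $q\in\R^n$ and $\mu>0$. Let $W$ be a convex combination of matrices $W_i\in S^n_{++}$ with $\sigma_k(W_i^{-1}-q\otimes q)\le\mu$. Then
\[
\sigma_k(W^{-1}-\gamma\,q\otimes q)\le\mu .
\]
\end{lemma}

\begin{proof}
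For $q=0$ this follows from \eqref{eq:ML}. For $q\ne0$ define, on $S^n_{++}$,
\[
a(W)=\frac{T_{k-1}(W^{-1})[q]}{\sigma_k(W^{-1})},\qquad s(W)=\Big(\frac\mu{T_{k-1}(W^{-1})[q]}\Big)^{1/(k-1)}.
\]
Diagonalizing $W$ shows that $a(W)=W[q]-Q(Wq,W)$. So $a$ is concave, by Lemma \ref{lem:cone}. Next, $T_{k-1}(W^{-1})[q]=|q|^2\sigma_{k-1}(H^{-1})$, where $H$ is the Schur complement of $W$ on $q^\perp$. So $s$ is concave, by \eqref{eq:ML}.

By \eqref{eq:rank1}, the hypothesis reads $a(W_i)\ge1/(1+s(W_i)^{k-1})$. With $s_0=(k-2)^{1/(k-1)}$, the convex envelope of $1/(1+s^{k-1})$ on $[0,\infty)$ is the decreasing function
\[
\omega(s)=1-\frac{k-2}{k-1}\,\frac s{s_0}\quad(s\le s_0),\qquad\omega(s)=\frac1{1+s^{k-1}}\quad(s\ge s_0).
\]
Hence $a(W)\ge\omega(s(W))$. The substitution $s=s_0x$ in the definition of $\gamma$ shows that $1/\omega(s)\le\gamma+s^{k-1}$ for all $s\ge0$. Thus $1/a(W)-\gamma\le s(W)^{k-1}$, which is the assertion.
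\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
By homogeneity it suffices to prove the following. If $\lambda_k(K_j)=1$ and $K=\sum_j\alpha_jK_j$, with $\alpha_j>0$ and $\sum_j\alpha_j=1$, then $\lambda_k(K)\le\gamma^k$.

Let $u_j$ and $u$ be the eigenfunctions of $K_j$ and $K$, and put $v_j=-\log(-u_j)$ and $v=-\log(-u)$. Then $D^2v-Dv\otimes Dv\in\Gamma_k$ and $\sigma_k(D^2v-Dv\otimes Dv)=\lambda_k(K)$, and similarly for $v_j$. With $v_j^{\rm co}$ the convex envelope of $v_j$, define the convex function
\[
w(x)=\min\Big\{\sum_j\alpha_jv_j^{\rm co}(y_j):\ y_j\in K_j,\ \sum_j\alpha_jy_j=x\Big\}.
\]
By \cite[Lemma 5.1]{LMQS}, $v_j^{\rm co}$ tends to $+\infty$ at $\partial K_j$, and each of its values is attained by a finite convex combination. So the minimum exists, and for each $x\in K$ we can write
\begin{equation}\label{eq:rep}
x=\sum_i\theta_ix_i,\qquad w(x)=\sum_i\theta_iv_{j(i)}(x_i),
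\end{equation}
with $x_i\in K_{j(i)}$, $\theta_i>0$ and $\sum_{j(i)=j}\theta_i=\alpha_j$.

The functions $u_j$ are Lipschitz, so
\[
e^{-w(x)}\le C\sum_i\theta_i\operatorname{dist}(x_i,\partial K_{j(i)})\le C\operatorname{dist}(x,\partial K).
\]
On the other hand, $u$ is subharmonic, and Hopf's lemma gives $e^{-v}\ge c\operatorname{dist}(\cdot,\partial K)$. Since $\gamma>1$, the function $w-v/\gamma$ attains its minimum at some $x\in K$.

Take the representation \eqref{eq:rep} at this point, and put $q=Dv(x)/\gamma$. Then $q\in\partial w(x)$, so each $x_i$ minimizes $v_{j(i)}(y)-q\cdot y$ over $K_{j(i)}$. Therefore
\[
Dv_{j(i)}(x_i)=q,\qquad A_i:=D^2v_{j(i)}(x_i)\ge0,\qquad\sigma_k(A_i-q\otimes q)=1 .
\]
For $\delta>0$ put $W_i=(A_i+\delta I)^{-1}$ and $W=\sum_i\theta_iW_i$. The function
\[
(y_i)\longmapsto\sum_i\theta_iv_{j(i)}(y_i)-\frac1\gamma\,v\Big(\sum_i\theta_iy_i\Big)
\]
is minimal at $(x_i)$. Its second variation in the directions $W_iW^{-1}z$, $z\in\R^n$, gives $D^2v(x)\le\gamma W^{-1}$. By the monotonicity of $\sigma_k$ on $\Gamma_k$ and Lemma \ref{lem:hull},
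\[
\lambda_k(K)\le\gamma^k\sigma_k(W^{-1}-\gamma\,q\otimes q)\le\gamma^k\max_i\sigma_k(A_i+\delta I-q\otimes q).
\]
Letting $\delta\to0$ gives $\lambda_k(K)\le\gamma^k$.

Finally, the maximum defining $\gamma_k$ is attained at the only root in $(0,1)$ of $x^{k-2}(k-1-(k-2)x)^2=1$. One finds $\gamma_3=(5\sqrt5-9)/2<1.1$, $\gamma_4=5/4$ and $\gamma_5<1.44$, which gives the stated constants.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity solutions and state constraints, \emph{J. Math. Pures Appl.} 76 (1997).

\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, Uniform estimates for regularization of free boundary problems, in \emph{Analysis and Partial Differential Equations}, Dekker, 1990.

\bibitem{BS} C. Bianchini and P. Salani, Concavity properties for free boundary elliptic problems, arXiv:0810.4842.

\bibitem{Bo83} C. Borell, Capacitary inequalities of the Brunn--Minkowski type, \emph{Math. Ann.} 263 (1983).

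\bibitem{Bo85} C. Borell, Greenian potentials and concavity, \emph{Math. Ann.} 272 (1985).

\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976).

\bibitem{BuS} C. Bucur and M. Squassina, Approximate convexity principles and applications to PDEs in convex domains, arXiv:1902.06419.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations, III, \emph{Acta Math.} 155 (1985).

\bibitem{CW} K.-S. Chou and X.-J. Wang, A variational theory of the Hessian equation, \emph{Comm. Pure Appl. Math.} 54 (2001).

\bibitem{Co} A. Colesanti, Brunn--Minkowski inequalities for variational functionals and related problems, \emph{Adv. Math.} 194 (2005).

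\bibitem{Ga} L. G{\aa}rding, An inequality for hyperbolic polynomials, \emph{J. Math. Mech.} 8 (1959).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gu} B. Guan, The Dirichlet problem for a class of fully nonlinear elliptic equations, \emph{Comm. Partial Differential Equations} 19 (1994).

\bibitem{HS} A. Henrot and H. Shahgholian, Existence of classical solutions to a free boundary problem for the $p$-Laplace operator, II: the interior convex case, \emph{Indiana Univ. Math. J.} 49 (2000).

\bibitem{LMQS} J. Li, X.-N. Ma, G. Qiu and P. Salani, A Brunn--Minkowski inequality and convexity for the 2-Hessian eigenvalue in convex domains, arXiv:2609.09175.

\bibitem{LMS} J. Li, X.-N. Ma and P. Salani, A Brunn--Minkowski inequality for the Hessian eigenvalue in convex domain, arXiv:2606.22847.

\bibitem{LMX} P. Liu, X.-N. Ma and L. Xu, A Brunn--Minkowski inequality for the Hessian eigenvalue in three-dimensional convex domain, \emph{Adv. Math.} 225 (2010).

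\bibitem{LS} M. Longinetti and P. Salani, On the Hessian matrix and Minkowski addition of quasiconvex functions, \emph{J. Math. Pures Appl.} 88 (2007).

\bibitem{MX} X.-N. Ma and L. Xu, The convexity of solution of a class Hessian equation in bounded convex domain in $\R^3$, \emph{J. Funct. Anal.} 255 (2008).

\bibitem{ML} M. Marcus and L. Lopes, Inequalities for symmetric functions and Hermitian matrices, \emph{Canad. J. Math.} 9 (1957).

\bibitem{Maz} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.

\bibitem{Sa05} P. Salani, A Brunn--Minkowski inequality for the Monge--Amp\`ere eigenvalue, \emph{Adv. Math.} 194 (2005).

\bibitem{Sa12} P. Salani, Convexity of solutions and Brunn--Minkowski inequalities for Hessian equations in $\R^3$, \emph{Adv. Math.} 229 (2012).

\bibitem{TW1} N. S. Trudinger and X.-J. Wang, Hessian measures I, \emph{Topol. Methods Nonlinear Anal.} 10 (1997).

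\bibitem{TW3} N. S. Trudinger and X.-J. Wang, Hessian measures III, \emph{J. Funct. Anal.} 193 (2002).

\bibitem{Wa94} X.-J. Wang, A class of fully nonlinear elliptic equations and related functionals, \emph{Indiana Univ. Math. J.} 43 (1994).

\bibitem{Wa09} X.-J. Wang, The $k$-Hessian equation, in \emph{Geometric Analysis and PDEs}, Lecture Notes in Math. 1977, Springer, 2009.

\bibitem{XZ} J. Xiao and N. Zhang, Isocapacity estimates for Hessian operators, arXiv:1305.0721.

\end{thebibliography}

\end{document}
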